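\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\EH}{\mathcal E_H}
\newcommand{\GK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Willmore spheres and the Bartnik mass]{Area-Constrained Willmore Spheres in Lorentzian Manifolds: A Curvature Inequality with Remainder and the Bartnik Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pe\~nuela D\'iaz proved that, under the dominant energy condition, a sphere which is area-constrained Willmore in a connection-compatible spacelike direction satisfies $2\lambda|\Sigma|+\int_\Sigma|\vec H|^2d\mu\le16\pi$. Its Hawking energy is therefore nonnegative if $\lambda\ge0$.

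We show that, whenever the Hawking energy is nonnegative, the defect in this inequality controls the amount by which the Bartnik mass exceeds it. For $\lambda\ge0$ the Hawking energy is thus at least a fixed fraction of the Bartnik mass. No roundness or smallness is assumed. The constant depends only on a $C^1$ bound for the critical direction, and it is universal for fully critical spheres. For these spheres, and for constant-angle directions, the fraction can be taken arbitrarily close to $3/4$ in the weak-field regime.

Together with a recent preprint on the spacetime Penrose inequality, this bounds the Hawking energy from below by the size of any enclosed trapped surface. Examples show that the fraction cannot be $1$ in that bound, and that it must depend on the gradient of the direction.
\end{abstract}
\maketitle

\section{Introduction and Results}

The Hawking energy of a closed spacelike surface $\Sigma$ in a $4$-dimensional spacetime is
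\[
\EH(\Sigma)=\frac r2\Big(1-\frac1{16\pi}\int_\Sigma|\vec H|^2\,d\mu\Big),\qquad r=\sqrt{|\Sigma|/4\pi}.
\]
It is negative on many surfaces, so one looks for surfaces adapted to it. Natural candidates are the critical points of $\int_\Sigma|\vec H|^2d\mu$ at fixed area. In Riemannian manifolds of nonnegative scalar curvature, Lamm, Metzger and Schulze \cite{LMS} showed that $\EH\ge0$ on mean-convex critical spheres with Lagrange multiplier $\lambda\ge0$. The equality case was settled in \cite{PD25}.

Pe\~nuela D\'iaz \cite{PD} developed the Lorentzian theory. Suppose that the dominant energy condition holds, that $|\vec H|^2>0$, and that $\Sigma$ is critical in a connection-compatible spacelike direction. Then
\begin{equation}\label{eq:PD}
2\lambda|\Sigma|+\int_\Sigma|\vec H|^2\,d\mu\le8\pi\chi(\Sigma)
\end{equation}
by \cite[Theorem 3.5]{PD}. If $\lambda\ge0$, then $\Sigma$ is a sphere or a projective plane and $\EH\ge0$. If also $\EH=0$, every compact mean-convex filling embeds in Minkowski spacetime \cite[Theorem 3.10]{PD}.

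These results do not say how much of the enclosed mass the Hawking energy detects. They leave open, for instance, whether such a sphere can surround a black hole of mass one and have arbitrarily small Hawking energy. We address this by adding to \eqref{eq:PD} a remainder which involves the Bartnik mass \cite{Ba89}.

In time symmetry the Hawking energy is a lower bound for the outer-minimizing Bartnik mass \cite{HI}, and we need an estimate in the opposite direction. The closest earlier results are the upper bounds of Lin--Sormani \cite{LS}, Miao--Wang--Xie \cite{MWX} and Miao--Piubello \cite{MP}, which involve a measure of the roundness of $\Sigma$. See also \cite{MS} for horizons and \cite{MW} for extensions outside time symmetry. In our setting the Gauss curvature may change sign, and there is no pointwise control of the metric or of $|\vec H|$.

\subsection{Main definitions and results}
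Throughout, $M$ is a time-oriented $4$-dimensional Lorentzian manifold satisfying the dominant energy condition, and $\Sigma\subset M$ is an embedded spacelike sphere with $|\vec H|^2>0$.

As in \cite{PD}, a spacelike normal direction is written $V=\vec H+\beta\vec H^\star$ with $|\beta|<1$, where $\vec H^\star$ is the dual mean curvature vector. The sphere is \emph{area-constrained Willmore in the direction $V$}, with multiplier $\lambda$, if $\int_\Sigma|\vec H|^2d\mu-\lambda|\Sigma|$ is stationary under all variations proportional to $V$. It is \emph{fully critical} if this holds for all normal variations. The direction is \emph{connection-compatible} if $\int_\Sigma\beta\dv\alpha\,d\mu\le0$, where $\alpha$ is the normal connection form of the mean curvature frame. We define the \emph{size} of the direction to be the scale-invariant number
\[
\max_\Sigma\Big(\frac1{1-|\beta|}+r\,|d\beta|\Big).
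\]
A fully critical sphere is critical in the direction $\vec H$, which is connection-compatible and has size $1$.

\begin{definition}[Bartnik mass]
Let $\Omega\subset M$ be a compact spacelike hypersurface having $\Sigma$ as a mean-convex boundary component. An \emph{admissible extension} is a smooth initial data set $(g,K)$ on $\Omega\cup_\Sigma([0,\infty)\times\Sigma)$ such that
\begin{enumerate}
\item it agrees with the induced data on $\Omega$ and satisfies $\mu\ge|J|$;
\item $g-g_{\mathbb R^3}=O_2(|x|^{-1})$ and $K=O_1(|x|^{-2})$ at infinity, and $\mu$ is integrable;
\item every leaf $\{t\}\times\Sigma$ has positive mean curvature.
\end{enumerate}
Let $m_B(\Omega)$ be the infimum of the ADM energies of admissible extensions, and put $m_B(\Sigma)=\sup_\Omega m_B(\Omega)$.
\end{definition}

Condition (3) makes $\Sigma$ outer-minimizing, as in Bray's version of the Bartnik mass \cite{Br}. Extensions need not be time-symmetric, even when $\Omega$ is. Our main result is the following.

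\medskip\noindent\textbf{Theorem \ref{thm:main}.} \emph{For every $\Lambda\ge1$ there is $C=C(\Lambda)>0$ with the following property. Let $\Sigma$ be area-constrained Willmore in a connection-compatible spacelike direction of size at most $\Lambda$. Assume that $\lambda\ge0$ or, more generally, that $\EH(\Sigma)\ge0$. Then}
\begin{equation}\label{eq:main}
2\lambda|\Sigma|+\int_\Sigma|\vec H|^2\,d\mu+\frac{32\pi}{C\,r}\big(m_B(\Sigma)-\EH(\Sigma)\big)_+\le16\pi .
\end{equation}
\emph{In particular, $m_B(\Sigma)\le(1+C)\,\EH(\Sigma)$ if $\lambda\ge0$.}
\medskip

Every spacelike direction has finite size, so this applies to every sphere covered by \cite[Theorem 3.10]{PD}. In the weak-field regime the constant becomes explicit.

\medskip\noindent\textbf{Theorem \ref{thm:weak}.} \emph{For all $\Lambda\ge1$ and $\eta>0$ there is $\eps_0>0$ such that, if in addition $\beta$ is constant, $\lambda\ge0$ and $\EH(\Sigma)\le\eps_0r$, then \eqref{eq:main} holds with $C=\frac13+\eta$. In particular,}
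\[
m_B(\Sigma)\le\big(\tfrac43+\eta\big)\EH(\Sigma).
\]

\noindent\textbf{A Penrose inequality for the Hawking energy.}
Suppose that $\partial\Omega$ consists of $\Sigma$ and a weakly outer trapped surface, and let $A(\Omega)$ be the infimum of the areas of cycles in $\Omega$ homologous to $\Sigma$. Corollary~\ref{cor:penrose} states that
\begin{equation}\label{eq:penrose}
\sqrt{\frac{A(\Omega)}{16\pi}}\le\EH(\Sigma)+C\Big(\EH(\Sigma)-\frac{\lambda r^3}4\Big).
\end{equation}
Equality holds for the symmetry spheres of Schwarzschild. This corollary uses the spacetime Penrose inequality in the form given in the preprint \cite{OAI}. The two theorems do not depend on that preprint.

\medskip\noindent\textbf{Examples and sharpness.}
Inequality \eqref{eq:penrose} fails with $C=0$, even for fully critical spheres with $\lambda>0$ (Proposition~\ref{prop:ex1}). It also fails for every $C$ that depends only on $\max|\beta|$ (Proposition~\ref{prop:ex2}). We do not determine the best constant, and $C(\Lambda)$ comes from a compactness argument. In particular, we leave open whether $m_B\le\frac43\EH$ on all fully critical spheres with $\lambda\ge0$. This holds asymptotically as $\EH/r\to0$ by Theorem~\ref{thm:weak}, and for $\EH/r\ge\frac38$ by Lemma~\ref{lem:half}.

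\medskip\noindent\textbf{Method.}
We build extensions close to a null hypersurface, where the constraints become transport equations. A shear-free null hypersurface gives an explicit mass bound, weighted by the conformal factor of $\Sigma$. The Willmore equation makes this factor close to a constant in an integral sense, but does not exclude high peaks. We remove the peaks by a quasiconformal flow driven by a logarithmic potential, an idea of Bonk, Heinonen and Saksman \cite{BHS}. The shear of this flow has a large divergence, which we cancel in the momentum constraint by adding a small amount of matter. The matter required has the sign allowed by the energy condition.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:setup} records the Willmore and constraint equations, and Section~\ref{sec:ext} constructs the extensions. The theorems are proved in Section~\ref{sec:ineq} and the Penrose inequality in Section~\ref{sec:pen}. Section~\ref{sec:ex} contains the examples. The appendices contain a smoothing argument and the statement quoted from \cite{OAI}.

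\section{Geometric Setup}\label{sec:setup}

\subsection{The directional Willmore equation}
We use the conventions of \cite{PD}. Let $h$ be the metric of $\Sigma$ and $\GK$ its Gauss curvature, and put
\[
u=\log|\vec H|,\qquad Q=\tfrac14|\vec H|^2,\qquad U=\vec H^\star/|\vec H|,\qquad \nu_{\vec H}=\vec H/|\vec H|.
\]
Then $\alpha=\langle\nabla U,\nu_{\vec H}\rangle$. Let $\mathring\chi_\pm$ be the shears of $U\pm\nu_{\vec H}$. By \cite[Proposition 2.2]{PD} and its proof, criticality in the direction $\vec H+\beta\vec H^\star$ is equivalent to
\begin{equation}\label{eq:EL}
\GK=Q+\frac\lambda2+\Delta u-\beta\dv\alpha+q,
\end{equation}
where
\begin{equation}\label{eq:q}
\begin{aligned}
q&=\tfrac{1+\beta}2|du-\alpha|^2+\tfrac{1-\beta}2|du+\alpha|^2+q_0,\\
q_0&=\Ein(U,U+\beta\nu_{\vec H})+\tfrac{1+\beta}4|\mathring\chi_+|^2+\tfrac{1-\beta}4|\mathring\chi_-|^2\ge0 .
\end{aligned}
\end{equation}
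For a connection-compatible direction of size at most $\Lambda$, integration gives
\begin{equation}\label{eq:D}
D:=4\pi-\int_\Sigma Q\,d\mu-\frac\lambda2|\Sigma|\ \ge\int_\Sigma q\,d\mu\ \ge\frac1\Lambda\int_\Sigma\big(|du|^2+|\alpha|^2\big)d\mu .
\end{equation}
This is the proof of \eqref{eq:PD} in \cite{PD}. Since $\frac r{8\pi}D=\EH-\frac14\lambda r^3$, inequality \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:goal}
m_B(\Sigma)\le\EH(\Sigma)+C\,\frac r{8\pi}D .
\end{equation}

\subsection{The constraints along a foliation}
We write the constraints in a form that remains regular when the hypersurface becomes null.

A \emph{state} is a triple $z=(h,s,Q)$ consisting of a metric, a one-form and a function on the sphere. The function $Q$ may have any sign. The state of $\Sigma\subset M$ is
\[
z_\Sigma=\big(h,\ \alpha-du,\ \tfrac14|\vec H|^2\big).
\]
Here $\alpha-du$ is the connection form of the future null normal $\ell$ with expansion $2$. Set
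\[
\mathcal L_sf=-\Delta f+2\langle s,df\rangle+(\GK+\dv s-|s|^2)f,\qquad \rho=\GK-Q+\dv s .
\]

\begin{definition}
A \emph{path} is a smooth family of states $z(t)$, together with smooth functions $a,b\ge0$ and $\kappa$ and trace-free symmetric tensors $X,Y$, such that
\begin{equation}\label{eq:hdot}
\dot h=2(a\chi_\ell-b\chi_k),\qquad\chi_\ell:=h+X,\quad\chi_k:=-Qh+Y .
\end{equation}
Its matter terms are
\begin{equation}\label{eq:matter}
\begin{aligned}
m_+&=2\mathcal L_sb+2\kappa-4bQ-a|\chi_\ell|^2,\\
m_-&=2\mathcal L_{-s}a-2\dot Q-2\kappa Q-4aQ-b|\chi_k|^2,\\
j&=\dot s-d\kappa+2(a+bQ)s+\dv(a\chi_\ell+b\chi_k)+2b\,dQ .
\end{aligned}
\end{equation}
The path is \emph{dominant} if $m_\pm\ge0$ and $m_+m_-\ge|j|^2$, and \emph{strict} if these inequalities are strict. It is \emph{spacelike} if $a$, $b$ and $a+bQ$ are positive, and \emph{null} if $b=0$.
\end{definition}

\begin{lemma}\label{lem:dict}
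Spacelike paths correspond to initial data $(N^2dt^2+h_t,K)$ whose leaves satisfy $H>0$ and $H+P>0$, where $P=\operatorname{tr}_hK$. The path is dominant if and only if $\mu\ge|J|$, and strict if and only if $\mu>|J|$.
\end{lemma}

\begin{proof}
Let $\nu=N^{-1}\partial_t$ and $B=\dot h/2N$. Split $K$ into its tangential part $K^\top$, the tangential one-form $\varsigma=K(\nu,\cdot)$, and $p=K(\nu,\nu)$. We use $2\mu=\mathrm{Sc}+(\operatorname{tr}K)^2-|K|^2$, $J=\dv K-d\operatorname{tr}K$ and
\[
\mathrm{Sc}=2\GK-2N^{-1}(\Delta N+\dot H)-H^2-|B|^2 .
\]
These give
\begin{equation}\label{eq:constraints}
\begin{aligned}
N(\mu\pm J(\nu))={}&\mathcal L_{\pm\varsigma}N-\partial_t(H\pm P)\pm Np(H\pm P)\\
&-\tfrac N2\big(H^2-P^2+|B\pm K^\top|^2\big),\\
NJ^\top={}&\dot\varsigma+NH\varsigma+\dv(NK^\top)-d(Np)-N\,dP .
\end{aligned}
\end{equation}
With $\omega=\sqrt{a/b}$, the correspondence is
\[
N=2\sqrt{ab},\quad NK^\top=a\chi_\ell+b\chi_k,\quad\varsigma=s+d\log\omega,\quad Np=\kappa+\partial_t\log\omega .
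\]
It yields $B+K^\top=\omega\chi_\ell$ and $B-K^\top=-\chi_k/\omega$. Hence $H+P=2\omega$, $H^2-P^2=4Q$ and $NH=2(a+bQ)$, so the correspondence can be inverted. Since $\mathcal L_{s+d\log\omega}(\omega f)=\omega\mathcal L_sf$, substitution in \eqref{eq:constraints} gives
\[
N(\mu+J(\nu))=\omega m_+,\qquad N(\mu-J(\nu))=m_-/\omega,\qquad NJ^\top=j .\qedhere
\]
\end{proof}

For a null path, \eqref{eq:hdot} and \eqref{eq:matter} reduce to
\begin{equation}\label{eq:null}
\begin{aligned}
\dot h&=2a(h+X),& m_+&=2\kappa-a(2+|X|^2),\\
j&=\dot s+2as+d(a-\kappa)+\dv(aX),\quad& m_-&=2\big(\mathcal L_{-s}a-\dot Q-(\kappa+2a)Q\big).
\end{aligned}
\end{equation}
We write $z\to z'$ if $z'$ is reached from $z$ by finitely many dominant null paths. Such a chain can be replaced by smooth initial data.

\begin{lemma}[Smoothing]\label{lem:glue}
Let $z^-$ be a dominant spacelike path defined near $t=0$, and let $z^+$ be a strict spacelike path on $[t_0,t_1]$. Suppose that $z^-(0)\to z^+(t_0)$. Then there is a spacelike path which equals $z^-$ for $t\le0$, is strict for $t>0$, and ends with a final segment of $z^+$.
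\end{lemma}

The proof is in Appendix~\ref{app:glue}. Call a strict spacelike path on a half-line an \emph{end} if its data have the decay required of admissible extensions. Let $\mm(z)$ be the infimum of the ADM energies of ends whose initial state $z'$ satisfies $z\to z'$. Clearly $z\to z'$ implies $\mm(z)\le\mm(z')$.

Given $\Omega$, prolong it slightly past $\Sigma$ in $M$. The equidistant surfaces of $\Sigma$ form a dominant spacelike path through $z_\Sigma$, so Lemma~\ref{lem:glue} gives $m_B(\Omega)\le\mm(z_\Sigma)$. Replacing $K$ by $-K$ preserves admissibility and the ADM energy, and changes the sign of $\alpha$. Therefore
\begin{equation}\label{eq:mB}
m_B(\Sigma)\le\mm(h,\ \pm\alpha-du,\ Q)\qquad\text{for both signs.}
\end{equation}

\section{Extensions and mass estimates}\label{sec:ext}

From now on $\gamma$ denotes a round metric of curvature one, with area form $d\gamma$.

\subsection{Three elementary constructions}
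The first construction is a thin shell of matter. Its hypothesis is the corner condition of \cite{Ts,KKL} in our variables.

\begin{lemma}\label{lem:shell}
Let $\phi,Q'$ be functions and $\xi$ a one-form with
\[
0<\phi<1,\qquad Q'\le\phi Q-\frac{\phi}{4(1-\phi)}|\xi|^2 .
\]
Then $(h,s,Q)\to(h,s+\xi-d\log\phi,Q')$ along a single path with $a=0$ and $X=0$. The path is strict if the last inequality is strict.
\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $\phi_t=1-t(1-\phi)$ and $F=Q-Q'/\phi$, and take
\[
s_t=s+t\xi-d\log\phi_t,\qquad Q_t=\phi_t(Q-tF),\qquad\kappa=-\partial_t\log\phi_t .
\]
Then \eqref{eq:null} gives $m_+=2(1-\phi)/\phi_t$, $m_-=2\phi_tF$ and $j=\xi$.
\end{proof}

The second construction follows a shear-free null hypersurface out to a large round sphere. The function $\rho$ is the usual mass aspect, and its transport equation is well known; see \cite{Ro}. The end is modelled on the linearization of Bartnik's quasi-spherical metrics \cite{Ba93}.

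\begin{lemma}\label{lem:cone}
If $z=(h,s,Q)$ with $h=e^{2w}\gamma$, then
\[
8\pi\,\mm(z)\le\int_\Sigma e^w\big(\rho+\tfrac13|s|_h^2\big)\,d\mu_h .
\]
\end{lemma}

\begin{proof}
For large $R$ take the null path on $[0,1]$ with $a=\kappa=\log R-w$, $X=0$ and vanishing matter terms:
\[
\dot h=2ah,\qquad\dot s=-2as,\qquad\dot Q=\mathcal L_{-s}a-3aQ .
\]
Then $\dot\GK=-\Delta a-2a\GK$ and $\partial_t\dv s=-4a\dv s-2\langle s,da\rangle$. Hence $\dot\rho=-3a\rho+a|s|^2$. Also $\partial_t|s|^2=-6a|s|^2$, so
\[
\partial_t\big(\rho+\tfrac13|s|^2\big)=-3a\big(\rho+\tfrac13|s|^2\big).
\]
Put $y_0=\frac12e^{3w}(\rho+\frac13|s|^2)|_{t=0}$ and $\delta=1/R$. After all lengths are multiplied by $\delta$, the final state is
\begin{equation}\label{eq:far}
\big(\gamma,\ O(\delta^2),\ 1-2\delta y_0+O(\delta^2)\big).
\end{equation}

On $[1,\infty)\times\Sigma$ consider $g=N^2dt^2+t^2\gamma$ and $K=\frac P2(t^2\gamma-N^2dt^2)$, where
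\[
P=\frac{2\delta y_0}{t^2},\qquad\frac1N=1-\frac yt,\qquad y=\delta\,e^{\frac12(\log t)\Delta_\gamma}y_0+L\delta^2\Big(2-\frac1t\Big)
\]
and $L$ is a constant with $L\delta\le1$. By \eqref{eq:constraints}, $J(\nu)=0$ and $|J^\top|=|P\,d\log N|=O(\delta^2t^{-4})$, while
\[
\mu=2t^{-2}\dot y-t^{-3}\Delta_\gamma y+O(\delta^2t^{-4})=(2L+O(1))\,\delta^2t^{-4}.
\]
The implied constants do not depend on $L$. For $L$ large and then $\delta$ small, this is an end. Its ADM energy is $\frac\delta{4\pi}\int y_0\,d\gamma+2L\delta^2$, the limit of the mean of $y$.

The initial state of this end is $(\gamma,0,\phi(1-2\delta y_0-L\delta^2))$ with $\phi=1-L\delta^2$. For large $L$, Lemma~\ref{lem:shell} with $\xi=O(\delta^2)$ shows that it is reached from \eqref{eq:far}. Scaling back, $\mm(z)\le\frac1{4\pi}\int y_0\,d\gamma+2L\delta$. Let $\delta\to0$.
\end{proof}

The third construction uses a path of metrics with fixed area form, as in \cite{MS}.

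\begin{lemma}\label{lem:half}
Every state of area $4\pi r^2$ satisfies $\mm(z)\le r/2$.
\end{lemma}

\begin{proof}
By Moser's theorem \cite{Mo} there is a round metric with the same area form as $h$. Join $h$ to it by metrics $\hat h_t$, $t\in[0,1]$, with this area form. Take $h_t=e^{2\delta t}\hat h_t$, $a=\delta>0$, $b=0$ and $s_t=(1-t)s$. Choose a constant $\kappa$ so large that $m_+>0$, and define $Q_t$ by the linear ordinary differential equation $m_-=|j|^2/m_+$. Next apply Lemma~\ref{lem:shell} with constant $\phi$ and $\xi=0$. We obtain $z\to(e^{2\delta}r^2\gamma,0,\phi Q_1)$. Apply Lemma~\ref{lem:cone}, let $\phi\to0$, and then let $\delta\to0$.
\end{proof}

\subsection{Removing the peaks of the conformal factor}
Identify $(\Sigma,\gamma)$ with the unit sphere in $\mathbb R^3$. Norms refer to $\gamma$ unless stated otherwise; the $L^2$ norm of a one-form is conformally invariant. Let $G$ be the Green operator of $-\Delta_\gamma$, normalized to have mean zero. We write $|\sigma|$ for the total variation of a measure. A \emph{smooth measure} is one with a smooth nonnegative density.

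We use the norm $\|f\|_*=\sup_{p\ge1}p^{-1}\|f\|_{L^p}$. Trudinger's inequality and the logarithmic singularity of the Green kernel give
\begin{equation}\label{eq:star}
\|f\|_*\le C\|f\|_{H^1},\qquad\|G\sigma\|_*\le C|\sigma| .
\end{equation}
For fixed $p$ and sufficiently small $\|f\|_*$, the exponential series gives
\begin{equation}\label{eq:exp}
\|e^f-1\|_{L^p}\le C_p\|f\|_*,\qquad\|e^f-1-f\|_{L^p}\le C_p\|f\|_*^2 .
\end{equation}
The next result replaces the weight $e^w$ in Lemma~\ref{lem:cone} by a weight whose maximum is at most slightly larger than $1$.

\begin{proposition}\label{prop:peak}
There is a universal constant $C_0$, and for each $\delta\in(0,\frac12]$ there are $\eps_\delta,C_\delta>0$, with the following property. Let $z=(e^{2w}\gamma,s,Q)$ be a state with $Q\ge0$ and $\|Qe^{2w}\|_{L^2}\le4$. Let $\sigma$ be a smooth measure with
\[
|\sigma|+\|w-G\sigma\|_{H^1}^2+\|s\|_{L^2}^2\le\eps,\qquad0<\eps\le\eps_\delta .
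\]
Then there is a smooth function $w_1$, independent of $s$ and $Q$, such that
\begin{equation}\label{eq:w1}
w_1\le2\delta,\qquad\|w_1-w\|_*+\int_\Sigma e^{w_1}|dw_1|^2\,d\mu\le C_\delta\,\eps
\end{equation}
and
\begin{equation}\label{eq:peak}
8\pi\,\mm(z)\le\int_\Sigma e^{w_1}\big(\rho+\tfrac13|s|^2\big)d\mu+\int_\Sigma(1-e^{w_1})\,d\sigma+C_0\delta\eps .
\end{equation}
Integrals against $d\mu$ are computed in the metric $h=e^{2w}\gamma$.
\end{proposition}

\begin{proof}
In this proof $C$ is universal, constants in $O(\cdot)$ may depend on $\delta$, and $\eps$ is small in terms of $\delta$. By \eqref{eq:star}, $\|w\|_*=O(\sqrt\eps)$.

\emph{Step 1: a logarithmic majorant.} Put $c=\delta^3$ and
\[
\Gamma(x,y)=\frac1{4\pi}\log\Big(1+\frac{c^2}{|x-y|^2}\Big),\qquad\Gamma\tau=\int\Gamma(\cdot,y)\,d\tau(y).
\]
Then $\Gamma>0$, $\|\Gamma(\cdot,y)\|_{L^2}\le Cc$, and
\begin{equation}\label{eq:DGamma}
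\Delta_x\Gamma=\frac{c^2(4+c^2)}{4\pi(c^2+|x-y|^2)^2}-\operatorname{Dirac}_y .
\end{equation}
The first term on the right is positive and has integral one. The kernel $\Gamma$ differs from the Green kernel of $-\Delta$ by a smooth function, and from that of $1-\Delta$ by a bounded function. For a smooth measure $\tau$ and $c'>0$, testing $-\Delta\Gamma\tau\le\tau$ with $1-e^{-c'\Gamma\tau}$ gives
\begin{equation}\label{eq:test}
\int e^{-c'\Gamma\tau}|d\Gamma\tau|^2\,d\gamma\le|\tau|/c' .
\end{equation}

The function $w^\flat=w-\Gamma\sigma$ satisfies $\|w^\flat\|_{H^1}\le2\sqrt\eps$. Let $\zeta$ minimize the $H^1$ norm among functions $\zeta\ge w^\flat-\delta$. By the standard theory of the obstacle problem \cite{KS}, $\sigma'=(1-\Delta)\zeta$ is a bounded nonnegative density supported where $\zeta=w^\flat-\delta$. In particular $\zeta$ is continuous and nonnegative. Since $w^\flat$ is a competitor,
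\begin{equation}\label{eq:sigma'}
\|\sigma'\|_{H^{-1}}=\|\zeta\|_{H^1}\le2\sqrt\eps,\qquad\delta|\sigma'|\le\int w^\flat d\sigma'\le4\eps .
\end{equation}
It follows that $\zeta=\Gamma\sigma'+O(\eps)$. So $\Theta=\Gamma(\sigma+\sigma')$ satisfies
\begin{equation}\label{eq:major}
w-\Theta\le\delta+O(\eps)\ \text{ on }\Sigma,\qquad w-\Theta=\delta+O(\eps)\ \text{ on }\operatorname{supp}\sigma' .
\end{equation}
Averaging $\sigma'$ over rotations sufficiently close to the identity makes it smooth. This preserves \eqref{eq:major} and the bounds on $|\sigma'|$ and $\|\sigma'\|_{H^{-1}}$. We also have
\begin{equation}\label{eq:Theta}
|\sigma+\sigma'|\le5\eps/\delta,\qquad\|\Theta\|_{L^2}\le C\delta^2\eps,\qquad\|\Theta\|_*=O(\eps).
\end{equation}

\emph{Step 2: the flow.} Let $\bar\Gamma$ be the mean of $\Gamma(\cdot,y)$. Let $\Psi(x,y)$ be the solution of $\Delta_x\Psi=2(\Gamma-\bar\Gamma)$ with mean zero. It depends only on the distance $\theta$ from $x$ to $y$, is smooth for $x\neq y$, and satisfies
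\[
\Psi'(\theta)=\frac2{\sin\theta}\int_0^\theta(\Gamma-\bar\Gamma)\sin\vartheta\,d\vartheta=-\frac{\theta\log\theta}{2\pi}+O(\theta).
\]
The logarithms cancel in $\Psi''-\Psi'\cot\theta=2(\Gamma-\bar\Gamma)-2\Psi'\cot\theta$. Hence the gradient and the trace-free Hessian of $\Psi$ are bounded, and the full Hessian is $O(1+|\log\theta|)$.

Put $\hat\sigma=(1+2c)(\sigma+\sigma')$. Define diffeomorphisms $\Phi_t$, $t\in[0,1]$, by
\[
\Phi_0=\mathrm{id},\qquad\dot\Phi_t=(\nabla f_t)\circ\Phi_t,\qquad f_t=\int\Psi(\cdot,\Phi_t(y))\,d\hat\sigma(y).
\]
The field $\nabla f_t$ has three more derivatives than the density of $(\Phi_t)_*\hat\sigma$, so Picard iteration in H\"older spaces gives a local solution. Since $\Delta f_t\ge-2\bar\Gamma|\hat\sigma|$, this density stays bounded. Thus $\nabla f_t$ and $\Phi_t^{\pm1}$ stay bounded in $C^{2,1/2}$, and by induction in every $C^k$. The solution is therefore smooth on $[0,1]$.

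By the Hessian bound, $|\nabla f_t(x)-\nabla f_t(y)|=O(\eps)|x-y|\log(4/|x-y|)$. Gronwall's inequality then gives
\[
\log\frac4{|\Phi_tx-\Phi_ty|}=(1+O(\eps))\log\frac4{|x-y|}.
\]
Consequently $\Gamma(\Phi_tx,\Phi_ty)=\Gamma(x,y)+O(\eps)(1+\Gamma(x,y))$. The nonnegative function $\varphi_t=\big(\Gamma(\Phi_t)_*\hat\sigma\big)\circ\Phi_t$ thus satisfies
\begin{equation}\label{eq:phi}
(1+c)\Theta-O(\eps^2)\le\varphi_t\le(1+3c)\Theta+O(\eps^2).
\end{equation}
Set
\[
\gamma_t=\Phi_t^*\gamma,\qquad w_t=w-\int_0^t\big(\varphi_{t'}-\bar\Gamma|\hat\sigma|\big)dt',\qquad\hat h_t=e^{2w_t}\gamma_t .
\]
Then $\partial_t\hat h_t=2\hat h_t(T_t\cdot,\cdot)$, where the endomorphism $T_t$ is the pullback of the trace-free Hessian of $f_t$. So $|T_t|=O(\eps)$, the area form of $\hat h_t$ is $d\mu$, and $\hat h_t=(1+O(\eps))h$ as quadratic forms. By \eqref{eq:major}--\eqref{eq:phi}, $\|w_t-w\|_*=O(\eps)$ and
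\begin{equation}\label{eq:w1bounds}
w_1\le\delta-c\Theta+O(\eps)\ \text{ on }\Sigma,\qquad w_1\ge\delta-3c\Theta-O(\eps)\ \text{ on }\operatorname{supp}\sigma' .
\end{equation}

For a one-form $\xi$ write $[\xi]^2=\int e^{w_1}|\xi|^2d\mu$. Computing this in $\gamma_t$ instead of $h$ changes it by a factor $1+O(\eps)$. We have $e^{w_1}\le Ce^{-c\varphi_t/2}$ and $e^{w_1}\le Ce^{-c\Gamma\sigma}$. Applying \eqref{eq:test} to $(\Phi_t)_*\hat\sigma$ and to $\sigma$, and using $w=w^\flat+\Gamma\sigma$, we obtain
\begin{equation}\label{eq:weighted}
[d\varphi_t]+[dw_t]=O(\sqrt\eps).
\end{equation}
This proves \eqref{eq:w1}.

\emph{Step 3: the null path.} Take
\[
a=\eps^{2/3},\qquad h_t=e^{2at}\hat h_t,\qquad aX=h_t(T_t\cdot,\cdot),\qquad\kappa=a+\varphi_t+\kappa_0,
\]
where $\kappa_0=\max|T|^2/2a=O(\eps^{4/3})$. Then $m_+\ge0$. On the unit sphere, the trace-free Hessian of $f$ has divergence $\frac12d\Delta f+df$. Hence
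\[
\dv_{h_t}(aX)=d\varphi_t+\xi_t,\qquad\xi_t=d(f_t\circ\Phi_t)+2\,dw_t\circ T_t,\qquad[\xi_t]=O(\eps).
\]
Define $s_t$ and $Q_t$ by $j=0$ and $m_-=0$, with initial values $s$ and $Q$. The term $d\varphi_t$ cancels in $j$. Writing $d\mu_t$ for the area form of $h_t$, we get
\begin{align}
\dot s_t&=-2as_t-\xi_t,\label{eq:sdot}\\
\partial_t(\GK_t\,d\mu_t)&=\dv(d\varphi_t+\xi_t)\,d\mu_t,\label{eq:Kdot}\\
\partial_t(Q_t\,d\mu_t)&=a(\GK_t-\dv s_t-|s_t|^2)\,d\mu_t-\kappa Q_t\,d\mu_t .\label{eq:Qdot}
\end{align}
Here \eqref{eq:Kdot} is the first variation of the curvature form. The path is dominant, so Lemma~\ref{lem:cone} gives
\begin{equation}\label{eq:final}
8\pi\,\mm(z)\le e^a\int e^{w_1}\big(\GK_1+\dv s_1+\tfrac13|s_1|^2-Q_1\big)\,d\mu_1 .
\end{equation}

\emph{Step 4: the energy.} We compare each term of \eqref{eq:final} with its value at $t=0$. By \eqref{eq:sdot}, $[s_t-s]=O(\eps)$. Integrating by parts and using \eqref{eq:weighted},
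\begin{equation}\label{eq:E1}
\int e^{w_1}\big(\dv s_1+\tfrac13|s_1|^2\big)d\mu_1=\int e^{w_1}\big(\dv s+\tfrac13|s|^2\big)d\mu+O(\eps^{3/2}).
\end{equation}

By \eqref{eq:DGamma}, $\Delta\varphi_t\,d\mu_t+\hat\sigma$ is a nonnegative measure of mass $|\hat\sigma|$. So \eqref{eq:Kdot} and \eqref{eq:w1bounds} give
\[
\int e^{w_1}\GK_1\,d\mu_1\le\int e^{w_1}\GK\,d\mu+\int(e^\delta-e^{w_1})\,d\hat\sigma+O(\eps^{3/2}).
\]
By \eqref{eq:test} and \eqref{eq:Theta}, $\|1-e^{-3c\Theta}\|_{H^1}^2\le Cc\eps/\delta=C\delta^2\eps$. Together with \eqref{eq:w1bounds} and \eqref{eq:sigma'}, this yields
\[
\int(e^\delta-e^{w_1})\,d\sigma'\le e^\delta\int(1-e^{-3c\Theta})\,d\sigma'+O(\eps^2)\le C\delta\eps .
\]
Therefore
\begin{equation}\label{eq:E2}
\int e^{w_1}\GK_1\,d\mu_1\le\int e^{w_1}\GK\,d\mu+\int(1-e^{w_1})\,d\sigma+C\delta\eps .
\end{equation}

To treat $Q_1$, let $\psi\le w_1$ be any function with $\|\psi\|_*+[d\psi]=O(\sqrt\eps)$. We have $\GK_t\,d\mu_t=e^{2w-2w_t}d\gamma-\Delta w_t\,d\mu_t$. Integration by parts and \eqref{eq:exp} show that
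\begin{equation}\label{eq:psi}
\int e^\psi\GK_t\,d\mu_t=4\pi+O(\sqrt\eps),\qquad\Big|\int e^\psi\dv s_t\,d\mu_t\Big|+\int e^\psi|s_t|^2d\mu_t=O(\eps).
\end{equation}
Taking $t=0$ and $\psi=w_1$, we find
\[
I:=\int e^{w_1}\big(\rho+\tfrac13|s|^2\big)d\mu=4\pi-\int e^{w_1}Q\,d\mu+O(\sqrt\eps)=O(1).
\]
Now solve \eqref{eq:Qdot} by an integrating factor, and apply \eqref{eq:psi} with $\psi=w_1-\int_t^1\kappa$. Since $Q\ge0$ and $e^{-x}\ge1-x$,
\begin{equation}\label{eq:E3}
\begin{aligned}
\int e^{w_1}Q_1\,d\mu_1&\ge\int e^{w_1}\Big(1-\int_0^1\kappa\,dt\Big)Q\,d\mu+4\pi a-O(a\sqrt\eps)\\
&\ge\int e^{w_1}Q\,d\mu+aI-C\delta\eps-O(\eps^{7/6}).
\end{aligned}
\end{equation}
The last line uses $\|Qe^{2w}\|_{L^2}\le4$, \eqref{eq:Theta} and \eqref{eq:phi}.

Inserting \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:E3} in \eqref{eq:final} gives
\[
8\pi\,\mm(z)\le e^a\Big((1-a)I+\int(1-e^{w_1})\,d\sigma+C\delta\eps+O(\eps^{7/6})\Big).
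\]
Since $e^a(1-a)=1+O(\eps^{4/3})$, this proves \eqref{eq:peak}.
\end{proof}

\section{Curvature inequalities with remainder}\label{sec:ineq}

\subsection{Almost constant curvature}
To verify the hypotheses of Proposition~\ref{prop:peak} we need a stability estimate for the Liouville equation.

\begin{lemma}\label{lem:liouville}
There are $\delta_0,C>0$ with the following property. Let $\tilde h$ be a metric on the sphere with Gauss curvature $1+F+\dv_{\tilde h}Z$, where $\|F\|_{L^1(\tilde h)}+\|Z\|_{L^2(\tilde h)}\le\delta\le\delta_0$. Then $\tilde h=e^{2v}\gamma$ for a round metric $\gamma$ with $\|v\|_*\le C\delta$.
\end{lemma}

\begin{proof}
It suffices to take a sequence of such metrics with $\delta_n\to0$ and to prove $\|v_n\|_*\le C\delta_n$ along a subsequence. By Gauss--Bonnet, the area measures $\tau_n=e^{2v_n}d\gamma$ have mass tending to $4\pi$. The curvature equation is
\begin{equation}\label{eq:liou}
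-\Delta_\gamma v_n+1=e^{2v_n}+F_ne^{2v_n}+\dv_\gamma Z_n .
\end{equation}
Let $\bar v_n$ be the mean of $v_n$. By \eqref{eq:star}, $\|v_n-\bar v_n-G\tau_n\|_*\le C\delta_n$ for every choice of uniformization.

Choose the uniformization so that, in a stereographic coordinate, the disc $\{|z|<1\}$ has mass $\pi/2$ and no unit disc has larger mass. Pass to a weak limit $\tau_n\to\tau$; then $G\tau_n\to G\tau$ in $L^1$. We use the argument of Brezis and Merle \cite{BM}: if an open set has mass at most $\pi/2$, Jensen's inequality and the integrability of $|x-y|^{-3/2}$ bound $e^{2G\tau_n}$ in $L^3_{\rm loc}$ of that set.

Thus $e^{2(v_n-\bar v_n)}$ is bounded in $L^2_{\rm loc}(\mathbb C)$. The normalization bounds $\bar v_n$ from below, and Jensen's inequality bounds it from above. Along a subsequence, $v_n\to v$ in $L^1$, and on $\mathbb C$ we have $\tau=e^{2v}d\gamma$ and $-\Delta_\gamma v+1=e^{2v}\in L^2_{\rm loc}$. So $e^{2v}\gamma$ is a smooth conformal metric on $\mathbb C$ with curvature one and finite area. By the theorem of Chen and Li \cite{CL}, every such metric is a M\"obius pullback of $\gamma$. Its area is $4\pi$, so $\tau$ has no atom at infinity. Hence $e^{2v_n}$ is bounded in $L^2$ on the whole sphere, $G\tau_n\to G\tau$ uniformly, and $\|v_n-v\|_*\to0$.

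By Hersch's lemma \cite{He}, further M\"obius maps achieve $\int x\,e^{2v_n}d\gamma=0$, where $x$ is the position vector. These maps subconverge because $\tau$ has no atoms. The new limit is a M\"obius pullback of $\gamma$ with barycenter zero, so it equals $\gamma$. We now have $\|v_n\|_*\to0$, and \eqref{eq:exp} gives $|\int x\,v_n\,d\gamma|\le C\|v_n\|_*^2$. Write \eqref{eq:liou} as
\[
(-\Delta_\gamma-2)v_n=(e^{2v_n}-1-2v_n)+F_ne^{2v_n}+\dv_\gamma Z_n .
\]
The kernel of the operator is spanned by the components of $x$, and $L^1+H^{-1}\subset H^{-2}$. So $\|v_n\|_{L^2}\le C(\|v_n\|_*^2+\delta_n)$. Moving $2v_n$ to the right and using \eqref{eq:star}, we get the same bound for $\|v_n\|_*$. For large $n$ the quadratic term is absorbed.
\end{proof}

\subsection{Connection-compatible directions}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be area-constrained Willmore in a connection-compatible spacelike direction of size at most $\Lambda$. If $\lambda\ge0$, or more generally if $\EH(\Sigma)\ge0$, then \eqref{eq:main} holds with a constant $C=C(\Lambda)$.
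\end{theorem}

\begin{proof}
By \eqref{eq:D}, $\lambda\ge0$ implies $\EH\ge0$. Scale so that $r=1$. Then
\begin{equation}\label{eq:EHD}
8\pi\EH=2\pi\lambda+D .
\end{equation}
We prove \eqref{eq:goal}; all constants depend only on $\Lambda$. By \eqref{eq:mB} and Lemma~\ref{lem:half}, $m_B-\EH\le\frac12$, so we may assume that $D$ is small. If $D=0$, then \eqref{eq:D} and \eqref{eq:EL} show that $\alpha=du=0$ and that $h$ is round, and Lemma~\ref{lem:cone} gives $m_B\le\EH$. So let $D>0$.

Write $\lambda=\lambda_+-\lambda_-$. We have $\lambda_+\le2$ by \eqref{eq:D}, and $2\pi\lambda_-\le D$ by \eqref{eq:EHD}. Define $f$ by $e^{2f}=Q+\lambda_+/2$, so that $|df|\le|du|$. By \eqref{eq:EL}, the metric $\tilde h=e^{2f}h$ satisfies
\[
(\tilde\GK-1)\,d\tilde\mu=\Big(q-\frac{\lambda_-}2+\langle d\beta,\alpha\rangle+\dv(du-df-\beta\alpha)\Big)d\mu .
\]
By \eqref{eq:D}, Lemma~\ref{lem:liouville} applies and gives $\tilde h=e^{2v}\gamma$ with $\|v\|_*\le C\sqrt D$. Thus $h=e^{2w}\gamma$ with $w=v-f$ and $\|w-\bar w\|_*\le C\sqrt D$. Since $h$ has area $4\pi$, \eqref{eq:exp} yields
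\begin{equation}\label{eq:wbar}
|\bar w|\le CD,\qquad\|w\|_*\le C\sqrt D .
\end{equation}
Moreover $Qe^{2w}\le e^{2v}$, so $\|Qe^{2w}\|_{L^2}\le4$.

In the metric $\gamma$, equation \eqref{eq:EL} reads
\[
-\Delta_\gamma w-qe^{2w}=(e^{2v}-1)-\frac{\lambda_-}2e^{2w}+\langle d\beta,\alpha\rangle_\gamma+\dv_\gamma(du-\beta\alpha).
\]
Since $|d\beta|_\gamma\le\Lambda e^w$, the first three terms on the right are $O(\sqrt D)$ in $L^{3/2}$. Hence the right side is $O(\sqrt D)$ in $H^{-1}$. For $\sigma=q\,d\mu$ we get $\|w-G\sigma\|_{H^1}^2\le CD$. Proposition~\ref{prop:peak} therefore applies, with $\eps=C_1D$ and $C_1=C_1(\Lambda)$, to both states in \eqref{eq:mB}. By \eqref{eq:EL}, their one-forms and mass aspects are
\begin{equation}\label{eq:rhopm}
s_\pm=\pm\alpha-du,\qquad\rho_\pm=\frac\lambda2+q+(\pm1-\beta)\dv\alpha .
\end{equation}
From \eqref{eq:exp}, \eqref{eq:w1} and \eqref{eq:wbar} we obtain
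\begin{equation}\label{eq:weight}
\Big|\int(e^{w_1}-1)\,d\mu\Big|+\int(e^{w_1}-1)^2d\mu\le C(\Lambda,\delta)D .
\end{equation}

Fix $\delta=\frac12$. Integration by parts gives
\begin{align*}
\int(e^{w_1}-1)\rho_+\,d\mu={}&\int(e^{w_1}-1)\Big(\frac\lambda2+q+\langle d\beta,\alpha\rangle\Big)d\mu\\
&-\int(1-\beta)e^{w_1}\langle dw_1,\alpha\rangle\,d\mu .
\end{align*}
Every term is $O(D)$ by \eqref{eq:D}, \eqref{eq:w1} and \eqref{eq:weight}. So are $\int e^{w_1}|s_+|^2d\mu$ and the last two terms of \eqref{eq:peak}. Since $\int\rho_+d\mu=8\pi\EH$, we conclude that $8\pi m_B\le8\pi\EH+CD$.
\end{proof}

\subsection{Constant-angle directions}

\begin{theorem}\label{thm:weak}
For all $\Lambda\ge1$ and $\eta>0$ there is $\eps_0>0$ with the following property. Let $\Sigma$ be area-constrained Willmore in a spacelike direction of size at most $\Lambda$ with $\beta$ constant. If $\lambda\ge0$ and $\EH(\Sigma)\le\eps_0r$, then \eqref{eq:main} holds with $C=\frac13+\eta$.
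\end{theorem}

\begin{proof}
Keep the notation of the previous proof. By \eqref{eq:EHD}, both $D$ and $2\pi\lambda$ are at most $8\pi\eps_0$. We may again assume $D>0$. The function $w_1$ is the same for the two states \eqref{eq:rhopm}, so we can average their inequalities \eqref{eq:peak} with the constant weights $\frac{1\pm\beta}2$. The terms containing $\dv\alpha$ cancel, and \eqref{eq:q} gives
\[
\sum_\pm\frac{1\pm\beta}2\Big(\rho_\pm+\frac13|s_\pm|^2\Big)\le\frac\lambda2+\frac43q .
\]
Using $w_1\le2\delta$, \eqref{eq:EHD} and \eqref{eq:weight}, we obtain
\begin{align*}
8\pi m_B&\le\frac\lambda2\int e^{w_1}d\mu+\int\Big(1+\frac13e^{w_1}\Big)q\,d\mu+C_0C_1\delta D\\
&\le8\pi\EH+\Big(\frac13e^{2\delta}+C_0C_1\delta+C(\Lambda,\delta)\lambda\Big)D .
\end{align*}
The constants $C_0$ and $C_1$ do not depend on $\delta$. Choose first $\delta$ and then $\eps_0$ small.
\end{proof}

\section{Hawking energy: a Penrose inequality}\label{sec:pen}

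\begin{corollary}\label{cor:penrose}
Let $\Sigma$ and $C$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:weak}. Let $\Omega\subset M$ be a compact, connected, orientable spacelike hypersurface with $\partial\Omega=\Sigma\sqcup S$ and $S\neq\emptyset$. Suppose that $\Sigma$ is mean-convex, and that $H+P\le0$ on $S$ for the normal pointing into $\Omega$. Then \eqref{eq:penrose} holds. In particular, if $\lambda\ge0$,
\[
\EH(\Sigma)\ge\frac1{1+C}\sqrt{\frac{A(\Omega)}{16\pi}} .
\]
\end{corollary}

\begin{proof}
In an admissible extension, consider a surface enclosing $S$, and let $W$ be the bounded region between the two. We may assume that the surface is transverse to $\Sigma$. The unit normal of the leaves has positive divergence. By the divergence theorem on $W\setminus\Omega$, replacing the part of the surface outside $\Omega$ by $W\cap\Sigma$ does not increase its area. Its area is therefore at least $A(\Omega)$. Theorem~\ref{thm:OAI} now gives $m_B(\Sigma)\ge\sqrt{A(\Omega)/16\pi}$, and \eqref{eq:goal} completes the proof.
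\end{proof}

A symmetry sphere in the static Schwarzschild exterior of mass $m$ is fully critical, with $\EH=m$ and $\lambda=4m/r^3$ \cite[Section 6.1]{PD}. The region between it and the horizon has $A(\Omega)=16\pi m^2$, so \eqref{eq:penrose} is an equality.

\section{Directional examples}\label{sec:ex}

By \eqref{eq:EL} and \eqref{eq:q}, criticality amounts to
\begin{equation}\label{eq:q0}
q_0=\GK-\tfrac14e^{2u}-\tfrac\lambda2-\Delta u+\beta\dv\alpha-|du|^2-|\alpha|^2+2\beta\langle du,\alpha\rangle .
\end{equation}
When the right side is positive, the following lemma lets us solve this equation by choosing the ambient matter.

\begin{lemma}\label{lem:realize}
Let $(\Omega_0,g_0)$ be a compact Riemannian $3$-manifold of positive scalar curvature. Suppose that one boundary component is a sphere with metric $h$ and mean curvature $H$, and let $u,\alpha$ satisfy $e^u+|\alpha|<H$. Then for every small $\delta>0$ and every smooth $q_0>0$ there is a spacetime satisfying the dominant energy condition, with a spacelike hypersurface $\Omega$ such that
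\begin{enumerate}
\item $\Omega$ is $(\Omega_0,g_0,0)$ with a collar attached along the sphere, and $A(\Omega)=A(\Omega_0)$;
\item the new boundary $\Sigma$ is totally umbilic, with metric $e^{2\delta}h$, connection form $\alpha$, $H>0$ and $|\vec H|=e^u$;
\item $\Ein(U,U)=q_0$ and $\Ein(U,\nu_{\vec H})=0$ on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=\frac14e^{2u}$. Lemma~\ref{lem:shell}, with $\phi=e^u/H$ and $\xi=\alpha$, gives a strict null path from $(h,-d\log H,\frac14H^2)$ to $(h,\alpha-du,Q)$. It remains strict if we replace $a=0$ by $a=\delta$ and $h$ by $e^{2\delta t}h$. It then ends at $z'=(e^{2\delta}h,\alpha-du,Q)$. At $z'$ prescribe
\[
a=Q,\quad b=1,\quad X=Y=0,\quad m_+=2q_0,\quad m_-=2Qq_0,\quad j=0 .
\]
By the proof of Lemma~\ref{lem:dict}, this means that $P=0$, $\mu=q_0$ and $J=0$. These values determine $\dot z$. Take a short affine family of states ending at $z'$ with this velocity. Observation (ii) of Appendix~\ref{app:glue} makes it a strict spacelike path with the prescribed final values. The same observation redirects the null path to its initial state. Lemma~\ref{lem:glue} then gives the collar, with $\mu>|J|$ on all of $\Omega$. The leaves are mean-convex, so $A(\Omega)=A(\Omega_0)$ as in Corollary~\ref{cor:penrose}.

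Prolong the data slightly and consider $-dT^2+g+2TK+T^2E$. At $T=0$, the symmetric tensor $E$ adds $E-(\operatorname{tr}E)g$ to the spatial part of $\Ein$. We can therefore make that part equal to $J\otimes J/\mu$. Then $\Ein$ is the square of a timelike covector along $\Omega$, so it is positive on all pairs of nonzero future causal vectors. This persists in a neighborhood of $\Omega$.
\end{proof}

\subsection{Fully critical spheres near Schwarzschild}

\begin{proposition}\label{prop:ex1}
There are $\Sigma$ and $\Omega$ as in Corollary~\ref{cor:penrose} such that $\Sigma$ is fully critical, $\lambda>0$, and $\EH(\Sigma)<\sqrt{A(\Omega)/16\pi}$.
\end{proposition}

\begin{proof}
In the metric $(1+\frac1{2|x|})^4g_{\mathbb R^3}$, the sphere $|x|=2$ is a critical point of $\EH$ with value $1$. The leading term of the second variation in the direction $f\nu$ is a negative multiple of $\int(\Delta f)^2$. A small perturbation by a spherical harmonic of high degree therefore gives a sphere $\Sigma_0$ with $\EH<1$. The function $\GK-\frac14H^2-\Delta H/H$ equals $2/r^3$ on the unperturbed sphere, so we may assume that it is positive on $\Sigma_0$.

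Let $\Omega_0$ be the region between $S=\{|x|=\frac12\}$ and $\Sigma_0$, with the metric $(1+\frac1{2|x|}-\eta|x|^2)^4g_{\mathbb R^3}$. For small $\eta>0$ the scalar curvature is positive and $H<0$ on $S$. Also $A(\Omega_0)\to16\pi$ as $\eta\to0$.

Take $e^u=(1-\eta)H$ and $\alpha=0$. For small positive $\eta,\delta,\lambda$, the right side of \eqref{eq:q0} for the metric $e^{2\delta}h$ is positive and independent of $\beta$. Lemma~\ref{lem:realize} gives a sphere which is critical for all $\beta$ with the same multiplier, and hence fully critical. Its Hawking energy is as close as we wish to that of $\Sigma_0$ in Schwarzschild.
\end{proof}

\subsection{Oscillating directions}

\begin{proposition}\label{prop:ex2}
There are $\Sigma$ and $\Omega$ as in Corollary~\ref{cor:penrose}, with $|\beta|\le\frac12$ and $\lambda>0$, for which $\EH(\Sigma)/\sqrt{A(\Omega)}$ is arbitrarily small.
\end{proposition}

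\begin{proof}
A Euclidean ellipsoid with semiaxes $1,1,L$, $L\geq1$, has $H\ge1$. For large $L$ it therefore has $H>2/r$. This persists in the metric $(1+\frac m{2|x|}-m|x|^2)^4g_{\mathbb R^3}$ for a small $m>0$, which we fix. Let $\Omega_0$ be the region between $S=\{|x|=m/2\}$ and the ellipsoid. Its scalar curvature is positive, $H<0$ on $S$, and $A(\Omega_0)>0$.

On the ellipsoid, $F=\GK-r^{-2}$ has mean zero. For small $\eta>0$, let $\psi_n$ and $u_n$ be the solutions with mean zero of
\[
\Delta\psi_n=4(F+\eta)\cos nx_1-c_n,\qquad\Delta u_n=-(F+\eta)\cos2nx_1-c_n',
\]
where the constants give the right sides mean zero. The oscillating terms are bounded and tend weakly to zero. Hence $c_n,c_n'\to0$, and $\psi_n,u_n\to0$ in $C^1$. Put
\[
\beta=-\tfrac12\cos nx_1,\qquad\alpha=d\psi_n,\qquad\tfrac14e^{2u}=(r^{-2}-2\eta)e^{2u_n},\qquad\lambda=\eta .
\]
Since $2\cos^2x=1+\cos2x$, we have $-\Delta u+\beta\dv\alpha\to-(F+\eta)$ uniformly. So the right side of \eqref{eq:q0} tends uniformly to $\eta/2$. Moreover $\int\beta\dv\alpha\,d\mu\to-4\pi r^2\eta<0$, and $e^u+|\alpha|<H$ for large $n$.

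Apply Lemma~\ref{lem:realize} with $n$ large and then $\delta$ small. The resulting sphere is critical in a connection-compatible direction and has $\EH\le2\eta r^3$. On the other hand, $A(\Omega)=A(\Omega_0)$ does not depend on $\eta$.
\end{proof}

\appendix
\section{Smoothing of paths}\label{app:glue}

Regard $\mathbf c=(a,b,X,Y,m_+,m_-,j)$ as a control. Here $X$ and $Y$ may be arbitrary symmetric tensors, which enter through their $h$-trace-free parts. The first equation in \eqref{eq:matter} determines $\kappa$. The other two and \eqref{eq:hdot} take the form $\dot z=\mathcal F(z,\mathbf c)$, where $\mathcal F$ is a smooth differential operator on $\Sigma$. We use two observations.
\begin{enumerate}
\item[(i)] Being strict and spacelike is an open condition on $(z,\mathbf c)$, and a convex condition on $\mathbf c$ for fixed $z$.
\item[(ii)] Suppose that $(z,\mathbf c)$ is bounded in every $C^k(\Sigma)$, with $a$ and $h$ uniformly positive. An error $\dot z-\mathcal F(z,\mathbf c)$ which is small in $C^k(\Sigma)$ for large $k$ can be removed by a small change of $\mathbf c$. First change $a$ and $X$ so that \eqref{eq:hdot} holds, and then redefine $m_-$ and $j$ by \eqref{eq:matter}. Nothing changes at times when the error vanishes.
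\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Concatenate the null paths and $z^+$. This gives a piecewise smooth path on an interval $[0,T]$, with continuous state.

\emph{Step 1: strictness.} For small functions $\zeta(t)\ge0$ and $\zeta_1(t)>0$, replace $Q$ by $Q-\zeta$ and $\kappa$ by $\kappa+\zeta_1$. On a spacelike piece, also adjust $a$ and $X$ by $O(\zeta)$ to preserve \eqref{eq:hdot}. By \eqref{eq:matter}, the terms $m_+$, $m_-$ and $j$ change by
\[
2\zeta_1+O(\zeta),\qquad2\dot\zeta+O(\zeta+\zeta_1),\qquad O(\zeta).
\]
Suppose that $\zeta\le\zeta_1/L$ and $\dot\zeta\ge L\zeta_1$ with $L$ large. Then $m_\pm$ increase by at least $\zeta_1$, and $|j|$ by at most $\zeta_1/2$. Since $\sqrt{(m_++\zeta_1)(m_-+\zeta_1)}\ge\sqrt{m_+m_-}+\zeta_1$, a dominant path becomes strict.

On the concatenation we use $\zeta_1=\delta e^{L^2t}$ and $\zeta=\delta(e^{L^2t}-1)/L$, with $\delta$ small. On $z^-$, for small $t>0$, we use $\zeta=e^{-1/t}$ and $\zeta_1=\zeta/t$, a device from \cite{BMN}. The latter change vanishes to infinite order at $t=0$.

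\emph{Step 2: spacelike pieces.} On the null pieces replace $(a,0)$ by $(a+\delta',\delta'^2)$, where $\delta'$ is small in terms of $\delta$. Solve the pointwise ordinary differential equation \eqref{eq:hdot} again on $[0,T]$, with the same initial metric, keeping $s$, $Q$ and $\kappa$. All changes are $O(\delta')$ in every $C^k$, so all pieces are now strict and spacelike.

The last piece is as close to $z^+$ as we wish. By a fixed cutoff and (ii), we make it equal to $z^+$ near $T$. In the same way, we make the first piece start at the state of the modified path $z^-$ at a sufficiently small positive time. We then put that portion of $z^-$ in front.

\emph{Step 3: the junctions.} At each junction, both adjacent pieces are strict and spacelike, and their states agree. Extend the two families $(z,\mathbf c)$ smoothly past the junction, and interpolate between them by a cutoff on an interval of length $\delta''$. The error $\dot z-\mathcal F(z,\mathbf c)$ is supported in this interval. Because the states agree at the junction, it is bounded in every $C^k(\Sigma)$ independently of $\delta''$.

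Subtract the time integral of the error from $z$, and cut this correction off on a fixed interval inside the next piece. This changes $z$ by $O(\delta'')$ and leaves an error $O(\delta'')$ in every $C^k(\Sigma)$. For small $\delta''$, (i) and (ii) give a smooth strict spacelike path.
\end{proof}

\section{The spacetime Penrose inequality}

The following statement is contained in the theorem for dimensions three and four in Section 1 of the preprint \cite{OAI}. We use it only in Corollary~\ref{cor:penrose}. A version with a smaller universal constant, under different hypotheses, was obtained earlier in \cite{ABKK}.

\begin{theorem}[\cite{OAI}]\label{thm:OAI}
Let $(g,K)$ be smooth complete initial data on a connected orientable $3$-manifold with nonempty compact boundary $S$ and exactly one end, which is Euclidean. Suppose that $g-g_{\mathbb R^3}=O_2(|x|^{-\tau})$ and $K=O_1(|x|^{-1-\tau})$ with $\tau>\frac12$, that $\mu\ge|J|$ with $\mu$ integrable, and that the ADM limits are finite. Suppose that $H+P\le0$ on $S$ for the normal pointing towards the end. Then the ADM energy is at least $\sqrt{A_{\min}/16\pi}$, where $A_{\min}$ is the infimum of the areas of surfaces enclosing $S$, including $S$ itself.
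\end{theorem}

\end{document}
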